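\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lemma}{Lemma}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SB}{\mathcal{B}}
\newcommand{\hI}{\hat I_{N,k,q}}
\newcommand{\hH}{\hat H_{N,k,q}}
\DeclareMathOperator{\var}{var}

\title{Consistency of nearest-neighbor R\'enyi information estimators
by counting isolated points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the asymptotic unbiasedness and consistency of the
$k$th nearest-neighbor entropy estimators of Leonenko, Pronzato and Savani.
The estimation error is an integral of centered counts of isolated points,
and one comparison of volumes controls both the variance of these counts and
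their decay. For orders $q>1$ we obtain the original theorems in full, and
enlarge the range of mean-square consistency to the largest possible one. For
$q<1$ the original statements are known to be false, and we prove their
corrected form under weaker hypotheses. In particular, for $1/2<q<1$ the
estimator in $\R^m$ is mean-square consistent if and only if the distribution
has a finite moment of order $2m(1-q)$.
\end{abstract}

\section{Introduction}

Let $X\in\R^m$ be a random vector with law $\mu$ and density $f$. For
$q\neq1$, its R\'enyi and Tsallis entropies are
\[
H_q^*=\frac{\log I_q}{1-q},\qquad H_q=\frac{I_q-1}{1-q},\qquad
\text{where }\ I_q=\Ex f^{q-1}(X)=\int_{\{f>0\}}f^q(x)\,dx,
\]
and its Shannon entropy is $H_1=-\Ex\log f(X)$. These quantities are to be
estimated from independent copies $X_1,\ldots,X_N$ of $X$. Fix $k\geq1$, take
$N>k$, and let $\rho_i$ be the $k$th smallest of the Euclidean distances
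$|X_i-X_j|$, $j\neq i$. With $V_m$ the volume of the unit ball, put
$T_i=(N-1)V_m\rho_i^m$. Extending a construction of Kozachenko and Leonenko
\cite{KL}, Leonenko, Pronzato and Savani \cite{LPS} estimate $I_q$, for
$q<k+1$, by
\begin{equation}\label{est}
\hI=\frac{c_q}{N}\sum_{i=1}^N T_i^{1-q},\qquad
c_q=\frac{\Gamma(k)}{\Gamma(k+1-q)}.
\end{equation}
Substituting $\hI$ for $I_q$ defines $\hH^*$ and $\hH$. For $q=1$ one takes
$\hat H_{N,k,1}=N^{-1}\sum_i\log T_i-\Psi(k)$, with $\Psi=\Gamma'/\Gamma$.

The main results of \cite{LPS} are its Theorems 3.1 and 3.2. For bounded $f$
they give $\Ex\hI\to I_q$ when $1<q<k+1$, and convergence in $L_2$ when
$1<q<\max\{3/2,(k+1)/2\}$. For $q<1$ they assert the same two conclusions
whenever $I_q$, respectively $I_{2q-1}$, is finite. \emph{The assertions for
$q<1$ are false}, as Penrose and Yukich \cite{PY11} showed; see also the
correction by Leonenko and Pronzato \cite{LP} and Section~\ref{S:counter}
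below. In their place, Penrose and Yukich prove convergence in $L_p$, for
$p=1,2$ and $1-1/p<q<1$, when $I_q<\infty$ and
\begin{equation}\label{PYcond}
\Ex|X|^s<\infty\quad\text{for some }\ s>\frac{pm(1-q)}{1-p(1-q)}.
\end{equation}
They also prove it for every $q<1$ when $f$ is supported on a finite union of
convex bodies and is bounded away from zero and infinity there. We prove all
of these valid statements by one elementary argument.

The proof in \cite{LPS} studies the joint law of two nearest-neighbor
distances. For $q>1$ it bounds this law on three regions, treating $k=1$ and
$k\geq2$ separately. The shortest alternative known to us is that of
\cite{PY11}. It rests on the weak law for stabilizing functionals of Penrose
and Yukich \cite{PY03}, obtained by coupling with Poisson processes, and on
Wade's \cite{Wade} evaluation of the limit. Under (\ref{PYcond}) it also needs
subadditivity, a growth bound for Euclidean functionals and a decomposition
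into dyadic annuli. Cadirci et al.\ \cite{CELMS} take the same route. Biau and
Devroye \cite{BD}, Singh and P\'oczos \cite{SP} and Ryu et al.\ \cite{Ryu}
instead apply the Efron--Stein inequality to estimators of this type. This
requires a geometric bound on the degrees of the nearest-neighbor graph,
together with moment estimates for the summands.

Our proof needs none of these steps. We write the error as an integral of the
empirical distribution function of the $T_i$ \emph{before} taking any norm, so
that only bounded variables have to be handled. Apart from basic integration
and probability, we use only Lebesgue's differentiation theorem and the
Poisson limit of the binomial law.

Most of the ingredients are old. The one-point Poisson limit, and the
expression of a moment through a distribution function, are used in
\cite{LPS}. The convergence of the empirical distribution function
(Lemma~\ref{L:fixed}) is contained in \cite{PY03}, and martingale bounds for
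such counts are standard for random geometric graphs; see Penrose \cite{Pen}.
Comparing the volumes of balls of half the neighbor distance is a classical
way to treat points in a bounded set; see, for example, Liiti\"ainen, Lendasse
and Corona \cite{LLC}. What we add is the way these are combined, the use of
the moment bound in Lemma~\ref{L:count}(ii), and the sharper conditions that
result.

Section~\ref{S:prop} derives the integral formula and Section~\ref{S:main}
states the results. Examples follow in Section~\ref{S:ex} and two extensions
in Section~\ref{S:further}. The proofs are in Section~\ref{S:proofs}.

\section{Properties and motivation}\label{S:prop}

\subsection{The error as an integral}

Let $G$ have density $u^{k-1}e^{-u}/\Gamma(k)$ on $(0,\infty)$ and be
independent of $X$, and put $T=G/f(X)$. Since $\Ex G^{1-q}=1/c_q$ and
$\Ex\log G=\Psi(k)$, we have
\[
I_q=c_q\,\Ex T^{1-q},\qquad H_1=\Ex\log T-\Psi(k).
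\]
The estimators thus replace the first of the following distribution functions
by the second:
\[
F(t)=\Pr(T\leq t),\qquad F_N(t)=\frac1N\,\#\{i:T_i\leq t\}.
\]
For $u>0$ let
$h(u)=\int_1^u t^{-q}\,dt
=\int_0^\infty t^{-q}(\mathbf 1_{\{1\leq t\}}-\mathbf 1_{\{u\leq t\}})\,dt$.
By Tonelli's theorem,
\begin{equation}\label{finite}
\Ex|h(T)|=\int_0^1t^{-q}F(t)\,dt+\int_1^\infty t^{-q}[1-F(t)]\,dt.
\end{equation}
If this is finite, then so is $H_q$, and
$\hH-H_q=c_q[N^{-1}\sum_ih(T_i)-\Ex h(T)]$. Fubini's theorem then gives
\begin{equation}\label{identity}
\hH-H_q=c_q\int_0^\infty t^{-q}\,[F(t)-F_N(t)]\,dt.
\end{equation}
The formula covers all orders $q<k+1$, including $q=1$.

\subsection{Isolated points}

Given $x_1,\ldots,x_N\in\R^m$ and $r>0$, call $x_i$ \emph{isolated} if
$|x_i-x_j|\leq r$ for fewer than $k$ indices $j\neq i$. Let $L$ be the number
of $i$ for which $x_i$ is isolated. The sample point $X_i$ is isolated exactly
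when $\rho_i>r$. Hence, for the sample,
\begin{equation}\label{scale}
1-F_N(t)=L/N\qquad\text{when}\qquad (N-1)V_mr^m=t.
\end{equation}
A ball cannot hold many isolated points, and this is the only geometric fact
that the proof uses. Below, $\SB(x,r)$ is the closed ball with center $x$ and
radius $r$.

\section{Main results}\label{S:main}

\subsection{R\'enyi and Tsallis entropies}

For $0<q<1$ put $s_q=m(1-q)/q$. To include orders $q\leq0$ we use the
condition that, for some $a>0$,
\begin{equation}\label{lower}
\mu(\SB(x,r))\geq\min\{1,aV_mr^m\}\qquad\text{whenever }f(x)>0,\ r>0.
\end{equation}
It holds if $\{f>0\}$ is a finite union of bounded convex sets with nonempty
interiors on which $f$ is bounded away from zero. Indeed, let $D$ be the
diameter of the union, and let $x$ lie in the convex piece $S$. The ball
$\SB(x,r)$ contains $x+(r/D)(S-x)\subset S$ when $r\leq D$, and has full mass
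when $r>D$.

\begin{theo}[Asymptotic unbiasedness]\label{T:mean}
In each of the following cases $I_q$ is finite and $\Ex|\hI-I_q|\to0$, so that
$\Ex\hI\to I_q$, as $N\to\infty$:
\begin{enumerate}
\item[(i)] $1<q<k+1$ and $f$ is bounded;
\item[(ii)] $0<q<1$ and $\Ex|X|^s<\infty$ for some $s>s_q$;
\item[(iii)] $q<1$ and (\ref{lower}) holds.
\end{enumerate}
\end{theo}

This is the case $p=1$ of the next statement.

\begin{theo}[Consistency]\label{T:cons}
Let $1\leq p<\infty$. In each of the following cases $I_q$ is finite and
$\hI\to I_q$ in $L_p$ as $N\to\infty$:
\begin{enumerate}
\item[(i)] $1<q<1+k/p$ and $f$ is bounded;
\item[(ii)] $0<q<1$ and $\Ex|X|^s<\infty$ for some $s$ with $s>s_q$ and
$s\geq pm(1-q)$;
\item[(iii)] $q<1$ and (\ref{lower}) holds.
\end{enumerate}
\end{theo}

For $p=2$ the range in (i) is $1<q<(k+2)/2$. It equals that of \cite{LPS} when
$k=1$ and is larger when $k\geq2$. The moment condition in (ii) agrees with
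(\ref{PYcond}) for $p=1$. For $p=2$ it is strictly weaker, and the restriction
$q>1/2$ disappears. Since $H_q$ is an affine function of $I_q$, and $H_q^*$ is
a continuous function of $I_q>0$, we obtain the following.

\begin{coro}
Under the hypotheses of Theorem~\ref{T:cons}, $\hH\to H_q$ in $L_p$ and
$\hH^*\to H_q^*$ in probability.
\end{coro}

The exponents in these results cannot be improved.

\begin{theo}[Necessary conditions]\label{T:nec}
Let $f$ be any density and let $1\leq p<\infty$.
\begin{enumerate}
\item[(i)] If $1+k/p\leq q<k+1$, then $\Ex\hI^{\,p}=\infty$ for all $N>k$.
\item[(ii)] If $q<1$ and $\Ex|X|^{pm(1-q)}=\infty$, then $\Ex\hI^{\,p}=\infty$
for all $N>k$.
\item[(iii)] If $0<q<1$ and $\limsup_N\Ex\hI<\infty$, then
$\Pr(|X|>R)=O(R^{-s_q})$ as $R\to\infty$. In particular, $\Ex|X|^s<\infty$ for
$0<s<s_q$.
\end{enumerate}
\end{theo}

The last assertion is proved in \cite{PY11} under an additional regularity
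assumption on the tail of $\mu$. For $1/2<q<1$ we have $2m(1-q)>s_q$, so parts
(ii) of Theorems~\ref{T:cons} and \ref{T:nec} match exactly.

\begin{coro}
Let $1/2<q<1$. Then $I_q$ is finite and $\hI\to I_q$ in $L_2$ if and only if
$\Ex|X|^{2m(1-q)}<\infty$.
\end{coro}

\subsection{Shannon entropy}

The same proof covers $q=1$.

\begin{coro}\label{C:shannon}
If $f$ is bounded and $\Ex|X|^s<\infty$ for some $s>0$, then $H_1$ is finite
and $\hat H_{N,k,1}\to H_1$ in $L_p$ for every $1\leq p<\infty$.
\end{coro}

For other conditions in this case, see Bulinski and Dimitrov \cite{BuD} and
Devroye and Gy\"orfi \cite{DG}.

\section{Examples}\label{S:ex}

\subsection{Finite entropy does not suffice when $q<1$}\label{S:counter}

The following is a variant of an example in \cite{DG}. Let $f$ be the
indicator function of
\[
\bigcup_{j\geq1}\,[2^{2^j},\,2^{2^j}+2^{-j}]\times[0,1]^{m-1},
\]
a set of volume one. Then $f$ is bounded and $I_q=1$ for every real $q$, so
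the hypotheses printed in \cite{LPS} hold. But
$\Ex|X|^s\geq\sum_j2^{s2^j-j}=\infty$ for every $s>0$. By
Theorem~\ref{T:nec}(ii), $\Ex\hI=\infty$ for all $q<1$ and all $N>k$.

For $q<0$ even bounded support does not help. Take $m=1$ and
$\varepsilon_j=2^{-j^2-1}$, and let $X$ be uniform on the union of the
intervals $A_j=[2^{-j},2^{-j}+\varepsilon_j]$, $j\geq1$. Again every $I_q$ is
finite. Let $j$ be large and $N-1=1/\varepsilon_j$. With probability at least
a constant times $\varepsilon_j$, the point $X_1$ lies in $A_j$ and no other
sample point lies in $\bigcup_{i\geq j}A_i$. In that event
$\rho_1\geq2^{-j-1}$. Thus $\Ex\hI$ is at least a constant times
$\varepsilon_j^{\,q}\,2^{-j(1-q)}$, which tends to infinity with $j$.

\subsection{Student distributions}

For the $m$-dimensional Student law with $\nu$ degrees of freedom and
$0<q<1$, the integral $I_q$ is finite exactly when $\nu>s_q$. The moment of
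order $s>0$ is finite exactly when $s<\nu$. Hence $\hI$ converges in $L_2$ to
a finite $I_q$ if and only if $\nu>m(1-q)\max\{2,1/q\}$. In the case $m=3$,
$\nu=4$ simulated in \cite{LPS}, this means $q>3/7$, which is the whole range
where $I_q$ is finite. Condition (\ref{PYcond}) with $p=2$ requires $q>5/7$.

\section{Related results and further developments}\label{S:further}

Almost sure consistency for $0<q<1$ and bounded support is proved by P\'al,
P\'oczos and Szepesv\'ari \cite{PPS}. The estimates of Section~\ref{S:proofs}
give it under the hypothesis of Theorem~\ref{T:mean}(ii). Indeed, the
Azuma--Hoeffding inequality, applied to the martingale differences in
Lemma~\ref{L:fixed}, gives
\[
\Pr(|F_N(t)-\Ex F_N(t)|>\varepsilon)\leq2\exp[-N\varepsilon^2/(2K^2)].
\]
Almost surely, therefore, $F_N(t)\to F(t)$ for all rational $t>0$, and hence
for all $t>0$, since $F_N$ is monotone and $F$ is continuous. The sequence
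$M_N$ in (\ref{tail}) is almost surely bounded by the strong law of large
numbers. Dominated convergence then applies to (\ref{identity}) along almost
every sample path.

In Theorem~\ref{T:mean}(i), boundedness of $f$ can be relaxed to $I_q<\infty$
by means of maximal functions, as is done for Shannon entropy in
\cite{BD,DG}. Let $f^*(x)=\sup_{r>0}\mu(\SB(x,r))/(V_mr^m)$. The proof of
Lemma~\ref{L:tails}(i) gives $w(t)\leq\Ex\min\{1,[tf^*(X)]^k\}$ for $t\leq1$.
The integral of this bound against $t^{-q}\,dt$ over $(0,\infty)$ is a
constant times $\int f(f^*)^{q-1}\leq\int(f^*)^q$. This is finite by the
Hardy--Littlewood inequality $\int(f^*)^q\leq C_{m,q}\int f^q$, valid for
$q>1$. Thus (\ref{crit}) holds with $p=1$.

We do not obtain an exact criterion for asymptotic unbiasedness when $q<1$.
For $0<q<1$ the only undecided densities have
$\sup\{s:\Ex|X|^s<\infty\}=s_q$, a borderline already singled out in
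\cite{PY11}. For $q\leq0$ we show only that (\ref{lower}) is sufficient.

\section{Proofs}\label{S:proofs}

Put $K=4^mk+1$. The first lemma is deterministic.

\begin{lemma}\label{L:count}
Let $x_1,\ldots,x_N\in\R^m$, $N>k$ and $r>0$.
\begin{enumerate}
\item[(i)] Moving one of the points changes $L$ by at most $K$.
\item[(ii)] For every $s>0$,
$L\leq K\bigl(r^{-s}\sum_j|x_j|^s\bigr)^{m/(m+s)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
No $k+1$ of the balls $\SB(x_i,r/2)$ with isolated centers have a common
point, since their centers would be within distance $r$ of one another. If
$R\geq r/2$, those centered in $\SB(z,R)$ lie inside $\SB(z,2R)$. Comparing
volumes, we find that
\begin{equation}\label{pack}
\text{a ball of radius $R\geq r/2$ contains at most $k(4R/r)^m$ isolated
points.}
\end{equation}

(i) Move $x_j$ to $z$. Any other point that ceases to be isolated lies in
$\SB(z,r)$. By (\ref{pack}), $L$ decreases by at most $4^mk+1$. Reversing the
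move bounds the increase.

(ii) We may assume $L\geq1$. As $N>k$, two of the points are then more than
$r$ apart, so $|x_j|>r/2$ for some $j$. The number $R$ defined by
$R^{m+s}=r^m\sum_j|x_j|^s$ is therefore at least $r/2$. At most
$R^{-s}\sum_j|x_j|^s=(R/r)^m$ points lie outside $\SB(0,R)$. Together with
(\ref{pack}) this gives $L\leq K(R/r)^m$, which is the claim.
\end{proof}

From now on $r$ and $t$ are related as in (\ref{scale}). Let $Z$ be the number
of points among $X_2,\ldots,X_N$ that lie in $\SB(X_1,r)$, so that
$\Ex F_N(t)=\Pr(Z\geq k)$. Given $X_1=x$, the variable $Z$ is binomial with
parameters $N-1$ and $\pi=\mu(\SB(x,r))$, and its mean is
\begin{equation}\label{mean}
(N-1)\pi=\frac{t}{V_mr^m}\int_{\SB(x,r)}f(y)\,dy.
\end{equation}

\begin{lemma}\label{L:fixed}
For every density $f$ and every $t>0$, $\Ex|F_N(t)-F(t)|\to0$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Since $r\to0$, Lebesgue's differentiation theorem shows that (\ref{mean})
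tends to $tf(x)$ for almost every $x$. For such $x$ the conditional law of $Z$
tends to the Poisson law with mean $tf(x)$, which gives $[k,\infty)$ the mass
$\Pr(G\leq tf(x))$. By bounded convergence, $\Ex F_N(t)\to F(t)$.

Next, $L-\Ex L$ is the sum of the $N$ orthogonal martingale differences
\[
\Ex(L\mid X_1,\ldots,X_j)-\Ex(L\mid X_1,\ldots,X_{j-1}).
\]
By independence and Lemma~\ref{L:count}(i), each is at most $K$ in absolute
value. Hence $\var F_N(t)\leq K^2/N$.
\end{proof}

It remains to dominate the integrand in (\ref{identity}). Define
\[
w(t)=\sup_{N>k}\Ex F_N(t)\quad(0<t\leq1),\qquad
w(t)=\sup_{N>k}\Ex[1-F_N(t)]\quad(t>1).
\]

\begin{lemma}\label{L:tails}
The function $w$ is at most $1$ and has the following properties.
\begin{enumerate}
\item[(i)] If $f\leq\bar f$, then $w(t)\leq(\bar ft)^k$ for $t\leq1$.
\item[(ii)] If $s>0$, $\Ex|X|^s<\infty$ and $\theta=s/(m+s)$, then
$w(t)\leq Ct^{-\theta}$ for $t>1$, where $C$ does not depend on $t$.
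\item[(iii)] If (\ref{lower}) holds, then $w(t)\leq2^ke^{-at/2}$ for $t>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By the union bound and (\ref{mean}),
$\Pr(Z\geq k\mid X_1)\leq\binom{N-1}{k}\pi^k\leq(\bar ft)^k$.

(ii) Let $M_N=N^{-1}\sum_j|X_j|^s$. Since $s(1-\theta)=m\theta$ and
$Nr^m\geq t/V_m$, Lemma~\ref{L:count}(ii) gives
\begin{equation}\label{tail}
1-F_N(t)\leq KM_N^{1-\theta}(Nr^m)^{-\theta}
\leq KM_N^{1-\theta}(V_m/t)^{\theta}.
\end{equation}
Take expectations and use $\Ex M_N^{1-\theta}\leq1+\Ex|X|^s$.

(iii) If $\pi=1$, then $Z=N-1\geq k$. Otherwise $(N-1)\pi\geq at$, and
\[
\Pr(Z<k\mid X_1)\leq2^k\,\Ex(2^{-Z}\mid X_1)=2^k(1-\pi/2)^{N-1}
\leq2^ke^{-at/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorems \ref{T:mean} and \ref{T:cons}}

Let $q<k+1$. We claim that $H_q$ is finite and $\hH\to H_q$ in $L_p$ whenever
\begin{equation}\label{crit}
\int_0^\infty t^{-q}\,w(t)^{1/p}\,dt<\infty.
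\end{equation}
By Lemma~\ref{L:fixed}, $F\leq w$ on $(0,1]$ and $1-F\leq w$ on $(1,\infty)$.
Hence $\Ex|F_N(t)-F(t)|\leq2w(t)$, and (\ref{finite}) is finite because
$w\leq w^{1/p}$. Apply Minkowski's integral inequality to (\ref{identity}) and
use $|F_N-F|^p\leq|F_N-F|$:
\[
\|\hH-H_q\|_p\leq c_q\int_0^\infty t^{-q}
\bigl(\Ex|F_N(t)-F(t)|\bigr)^{1/p}\,dt.
\]
The right-hand side tends to zero by Lemma~\ref{L:fixed} and dominated
convergence. This proves the claim. For $q\neq1$ its conclusion says that
$I_q$ is finite and $\hI\to I_q$ in $L_p$.

In case (i) of Theorem~\ref{T:cons}, the integral (\ref{crit}) converges at
infinity because $q>1$. It converges at zero by Lemma~\ref{L:tails}(i),
because $q<1+k/p$. In case (iii) it converges at zero because $q<1$, and at
infinity by Lemma~\ref{L:tails}(iii).

In case (ii), the inequality $s>s_q$ means that $\theta>1-q$. By
Lemma~\ref{L:tails}(ii), (\ref{crit}) holds with $p=1$, so $\hI\to I_q$ in
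$L_1$. To pass to $L_p$, put $A=V_mM_N^{m/s}$, so that the bound in
(\ref{tail}) is $K(A/t)^\theta$. Then
\[
\hI=c_q(1-q)\int_0^\infty t^{-q}[1-F_N(t)]\,dt
\leq c_q\int_0^\infty t^{-q}\min\{1,K(A/t)^\theta\}\,dt=CA^{1-q},
\]
by the substitution $t=Au$, with $C$ finite and independent of $N$. Since
$pm(1-q)\leq s$, it follows that $\hI^{\,p}\leq C'(1+M_N)$. The $M_N$ are
averages of identically distributed integrable variables, so they are
uniformly integrable. The same is then true of $\hI^{\,p}$, and the
convergence holds in $L_p$.

This proves Theorem~\ref{T:cons}. Taking $p=1$ gives Theorem~\ref{T:mean},
since $s_q>m(1-q)$. \qed

\subsection{Proof of Corollary \ref{C:shannon}}

By parts (i) and (ii) of Lemma~\ref{L:tails}, (\ref{crit}) holds with $q=1$
for every $p$. \qed

\subsection{Proof of Theorem \ref{T:nec}}

We use the relations $\hI\geq c_qT_1^{1-q}/N$ and $\Ex\hI=c_q\,\Ex T_1^{1-q}$.

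(i) Fix $N$. We have $T_1\leq t$ if $X_2,\ldots,X_{k+1}$ all lie in
$\SB(X_1,r)$. By (\ref{mean}), Lebesgue's differentiation theorem and Fatou's
lemma,
\[
\liminf_{t\to0}t^{-k}\Pr(T_1\leq t)\geq(N-1)^{-k}\,\Ex f^k(X)>0.
\]
Thus
$\Ex T_1^{-\beta}=\beta\int_0^\infty t^{-\beta-1}\Pr(T_1\leq t)\,dt=\infty$
for $\beta=p(q-1)\geq k$.

(ii) As in the lower bounds of \cite{DG,PY11}, we place one observation far
from the others. Let $\tau(R)=\Pr(|X|>R)$. If $X_2,\ldots,X_N$ all lie in
$\SB(0,R)$, then $\rho_1\geq|X_1|-R$. Hence, for $\beta>0$,
\begin{equation}\label{outlier}
\Ex T_1^\beta\geq[(N-1)V_m]^\beta\,[1-\tau(R)]^{N-1}\,
\Ex(|X|-R)_+^{m\beta}.
\end{equation}
Choose $R$ with $\tau(R)<1$ and take $\beta=p(1-q)$.

(iii) We may assume that $\tau(R)>0$ for all $R$. In (\ref{outlier}) take
$\beta=1-q$ and $N-1=\lceil1/\tau(R)\rceil$. As $R\to\infty$, the left-hand
side stays bounded and $[1-\tau(R)]^{N-1}\to1/e$. The last factor is at least
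$R^{m(1-q)}\tau(2R)$. So there are $C$ and $R_0>0$ such that
\[
\tau(2R)\leq C\,[\tau(R)/R^m]^{1-q},\qquad R\geq R_0.
\]
Since $(s_q+m)(1-q)=s_q$, the function $u(R)=R^{s_q}\tau(R)$ satisfies
$u(2R)\leq C'u(R)^{1-q}$ for $R\geq R_0$. By induction,
$u(2^jR_0)\leq\max\{u(R_0),(C')^{1/q}\}$ for all $j\geq0$. As $\tau$ is
nonincreasing, $u$ is bounded on $[R_0,\infty)$. \qed

\end{document}
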